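\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\diag}{diag}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
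\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Correlation functions of resonances]{Correlation functions of resonances for finite rank non-Hermitian perturbations of random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\beta=1,2,4$ and any fixed rank of $\Gamma\ge0$, we compute all limiting bulk correlation functions of the eigenvalues of $H+i\Gamma$, jointly with the residues of the scattering matrix. For $\beta=1$ the result also holds for Wigner matrices, and the pair correlation at distance $\varepsilon$ vanishes like $\varepsilon^2$ in rank one but like $\varepsilon^2\log(1/\varepsilon)$ in every higher rank.
\end{abstract}

\maketitle

\section{Introduction}

A chaotic cavity or a compound nucleus that decays through $M$ channels is described, up to a sign convention, by the matrix
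\begin{equation}\label{eff}
H_{eff}=H+i\Gamma,\qquad \Gamma=WW^* .
\end{equation}
Here $H$ is an $N\times N$ random Hermitian matrix of symmetry class $\beta=1,2$ or $4$, and $W$ is $N\times M$. The eigenvalues of $H_{eff}$ are the poles of the scattering matrix, or resonances. What one compares with experiment are their local statistics as $N\to\infty$ with $M$ fixed; see the review~\cite{FSav}. In this paper we determine these statistics in all three classes, for any number of channels and any coupling strengths.

Kozhan~\cite{K} found the joint density of all $N$ eigenvalues for $M=1$ and every $\beta>0$, extending earlier formulas of physicists, and posed the problem of higher rank. Local correlations have been understood mainly for $\beta=2$, when time-reversal symmetry is broken. There Fyodorov--Sommers~\cite{FS} found the density of resonances, and Fyodorov--Khoruzhenko~\cite{FK} found that all correlation functions are determinants. With time-reversal symmetry, the density has been calculated by the supersymmetry method, by Sommers--Fyodorov--Titov~\cite{SFT} for $\beta=1$ and by Kurilov--Ostrovsky~\cite{KO}, who also treat $\beta=4$. To our knowledge, no correlation function of order $k\ge2$ has been obtained for $\beta=1,4$ and general $M$, even non-rigorously. For the circular analogue of the case $M=1$, Li--Valk\'o~\cite{LV} described the limit as the zero set of a random analytic function.

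Less is known about the residues, which encode the partial widths and the non-orthogonality of the eigenvectors. Fyodorov--Mehlig~\cite{FM} treated mean overlaps for $\beta=2$, $M=1$, and listed several channels, time-reversal symmetry and fluctuations as open problems. Fyodorov--Osman~\cite{FO} found the law of one diagonal overlap for $M=1$ and $\beta=1,2$.

Our main result, Theorem~\ref{thmMain}, is a closed formula for the joint $k$-point correlation function of poles and residues, for all $k$ and $M$. It is an elementary factor times one integral over a compact Grassmannian, and it determines the limiting process. Theorem~\ref{thmLimit} shows that this process is universal. As an application we find the law of repulsion between resonances for $\beta=1$ (Theorem~\ref{thmRep}). It contains a logarithm as soon as $M\ge2$, so that no determinantal or Pfaffian formula with a smooth kernel can hold in that case.

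The proof does not go through the joint density of all eigenvalues. It rests on the fact that $k$ poles and their residues determine the Gram matrix of the real and imaginary parts of the $k$ eigenvectors. Splitting off the span of these $2k$ vectors leaves a smaller Gaussian matrix. The idea of splitting off eigenvectors goes back to Edelman--Kostlan--Shub~\cite{EKS}. Its Kac--Rice form was developed by Fyodorov~\cite{F} and applied to one eigenvalue of a Gaussian complex symmetric matrix in~\cite{AFS}; see also~\cite{XCR} for the joint eigenvalue density of that ensemble. The reduction of correlation functions to Grassmannian integrals appears for $\beta=2$ in~\cite{FK}. For the convergence we adapt an argument of Aizenman--Warzel~\cite{AW}.

The correlation functions of the poles alone are obtained as finite-dimensional integrals over the residues. We do not evaluate these integrals in general, and in particular we do not rederive the formulas of~\cite{FK,SFT} from ours.

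\section{Preliminaries}

\subsection{Self-dual matrices}

Let $\bbH$ be the quaternions, with units $\mathsf i,\mathsf j,\mathsf k$. For $\beta=1,2,4$ let $\bbF$ be $\bbR$, $\bbR+\bbR\mathsf i$, $\bbH$, respectively. Its commutant $\bbF'$ in $\bbH$ has dimension $\beta'=4/\beta$. We write $\calH_n(\bbF)$ for the $n\times n$ Hermitian matrices over $\bbF$. A standard Gaussian vector or rectangular matrix over $\bbF$ has density proportional to $e^{-\beta\|x\|^2/2}$.

The unit $i$ in~\eqref{eff} commutes with all quaternions. Put $\bbA=\bbF+i\bbF$. The symbols $\re$, $\im$ and the bar always refer to $i$. For quaternion matrices $A,B$ let $(A+iB)^\dagger=A^*+iB^*$, and call $Z$ \emph{self-dual} if $Z^\dagger=Z$. For $\beta=1$ we simply have $\bbA=\bbC$, and $\dagger$ is the \emph{transpose}. For $\beta=2$ the substitution $\mathsf i\mapsto i$ identifies self-dual matrices with arbitrary complex matrices, and an eigenvector in $\bbA^N$ is a pair of a right and a left eigenvector.

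By $\tr$ we mean the scalar part of the trace, which is a complex number. All Lebesgue measures and delta functions are those of the Euclidean norm $\|A\|^2=\tr\bar A^\dagger A$. For $x\in\bbA^{q\times k}$ we write
\[
[x]=(\re x,\im x)\in\bbF^{q\times 2k}.
\]

The quaternion determinant $\Det$ is the polynomial on self-dual matrices over $\bbH+i\bbH$ that equals the product of the eigenvalues on Hermitian ones. Under $\bbH+i\bbH\cong\bbC^{2\times2}$ it is a Pfaffian, whose square is the ordinary determinant~\cite[Ch.~6]{For}. It obeys the Schur complement formula and $\Det(B^\dagger ZB)=\Det(B^\dagger B)\Det Z$. A self-dual $Z$ over $\bbA$ acts on the complex vector space $\bbA^N$ with determinant $(\Det Z)^\beta$.

The eigenvalues of $Z$ are the $N$ roots of $\Det(z-Z)$. A simple eigenvalue has an eigenvector $v\in\bbA^N$ with $v^\dagger v=1$, and $vv^\dagger$ is its spectral projection. The vector $v$ is unique up to right multiplication by
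\[
\calG=\{q\in\bbA: q^\dagger q=1\},
\]
which is $\{\pm1\}$, $\bbC^*$, $SL_2(\bbC)$ for $\beta=1,2,4$. Let $dq$ be the Haar measure on $\calG$ that agrees with Lebesgue measure on the tangent space at $1$. For $\beta=1$ it is counting measure.

\subsection{Poles and residues}

The scattering matrix of~\eqref{eff} is
\[
S(z)=1+2iW^*(z-H_{eff})^{-1}W .
\]
At a simple eigenvalue $z_j$ its residue is $2iu_ju_j^\dagger$, where $u_j=W^*v_j$. We identify nonzero residues with points of $\calU=\{u\in\bbA^M:uu^\dagger\ne0\}/\calG$; the action of $\calG$ here is free and proper. A point process $\{(z_j,u_j)\}$ in $\bbC\times\calU$ has correlation functions $R_k$ if for all $f\ge0$
\begin{equation}\label{corr}
\bbE\sum_{j_1,\dots,j_k\text{ distinct}}\int_{\calG^k}f\big((z_{j_a},u_{j_a}q_a)_{a=1}^k\big)\,dq=\int_{\bbC^k\times\bbA^{M\times k}}fR_k\,dz\,du .
\end{equation}
The correlation functions $\rho_k$ of the poles are then the integrals of $R_k$ over $\calU^k$ against the quotient measure $du/dq$. For $\beta=1$ this means $\rho_k=2^{-k}\int R_k\,du$.

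Let $\bbC_+$ be the open upper half-plane. For $z\in\bbC_+^k$ and $u=(u_1,\dots,u_k)\in\bbA^{M\times k}$ put $\bz=\diag(z_a)$ and
\begin{equation}\label{CG}
C_{ab}=\frac{2i\,\bar u_a^\dagger u_b}{z_b-\bar z_a},\qquad
G=\frac12\begin{pmatrix}\re C+1&\im C\\-\im C&\re C-1\end{pmatrix}\in\calH_{2k}(\bbF).
\end{equation}
If $v=(v_1,\dots,v_k)$ are the corresponding eigenvectors, then $v^\dagger v=1$. The identity $H_{eff}-\bar H_{eff}=2iWW^*$ gives the Bell--Steinberger relation $\bar v^\dagger v=C$. These two relations together say that $[v]^*[v]=G$. This suggests the configuration space
\[
\Omega_k=\{(z,u): z_a\in\bbC_+\text{ distinct},\ u_au_a^\dagger\neq0,\ G>0\}.
\]
Note that $C^\dagger=\bar C$. With $\Theta=\left(\begin{smallmatrix}1&1\\ i&-i\end{smallmatrix}\right)$, in $k\times k$ blocks, we have $[x]\Theta=(x,\bar x)$ and
\begin{equation}\label{Theta}
\Theta^\dagger G\Theta=\begin{pmatrix}1&\bar C\\ C&1\end{pmatrix},\qquad \Det(C\bar C-1)=4^k\Det G .
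\end{equation}

\subsection{Local statistics of Gaussian and Wigner matrices}

We normalize the $\mathrm{Sine}_\beta$ process to have density $1/\pi$. It is simple and translation invariant.

\begin{definition}
A sequence of random Hermitian matrices over $\bbF$, of size $N+O(1)$ and with eigenvalues $E_j$, is \emph{regular at $E\in\bbR$ with value $m\in\bbC_+$} if the points $\mu_j=N(E_j-E)\im m$ converge in law to $\mathrm{Sine}_\beta$, and $\sum_j(\mu_j-iy)^{-1}\to m/\im m$ in probability as first $N\to\infty$ and then $y\to\infty$.
\end{definition}

The Gaussian ensembles have density proportional to $e^{-\beta N\tr H^2/4}$ on $\calH_N(\bbF)$. By a Wigner matrix we mean a real symmetric matrix for which $\sqrt NH_{ab}$, $a\le b$, are independent, with one fixed centered subgaussian law of variance $1$. Let $m_{sc}$ be the Stieltjes transform of the semicircle law on $[-2,2]$.

\begin{lemma}[\cite{VV,BMP,BEYY,GNT,EYY}]\label{lmKnown}
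Gaussian and Wigner matrices are regular at each $E\in(-2,2)$, with $m=m_{sc}(E+i0)$. Moreover:
\begin{itemize}
\item[(i)] In the Gaussian case, $\bbE\,\#\{j:|\mu_j|\le R\}^q\le(C_Rq)^{q/2}$ for all $q\ge1$ and all $N$.
\item[(ii)] In the Wigner case, $\bbE|N^{-1}\tr(H-z)^{-1}-m_{sc}(z)|\le C/(N\im z)$ for $|\re z|\le2$ and $C/N\le\im z\le1$. The largest modulus of an entry of a normalized eigenvector tends to $0$ in probability.
\end{itemize}
\end{lemma}

Convergence to $\mathrm{Sine}_\beta$ is in~\cite{VV} and~\cite{BEYY}. In the Gaussian case the remaining claims follow from the bound $\bbE|N^{-1}\tr(H-z)^{-1}-m_{sc}(z)|^q\le(Cq)^{q/2}(N\im z)^{-q}$ of~\cite[Thm~1.1 and Rem.~1.3]{BMP}. Part (ii) is~\cite[Thm~1.1]{GNT} and the delocalization bound of~\cite{EYY}.

\subsection{A duality for Gaussian averages}

The next lemma is a form of the known duality for products of characteristic polynomials, see~\cite{BH}. We need it with an arbitrary source matrix, so we include a proof.

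\begin{lemma}\label{lmDual}
Let $H\in\calH_p(\bbF)$ and $X\in\calH_q(\bbF')$ have densities proportional to $e^{-\beta\tr H^2/4}$ and $e^{-\tr X^2/2}$. For each self-dual matrix $\calA$ over $\bbH+i\bbH$ of size at least $pq$,
\[
\bbE\Det\big(\calA-0\oplus(1_q\otimes H)\big)=\bbE\Det\big(\calA-0\oplus(iX\otimes1_p)\big).
\]
\end{lemma}
\begin{proof}
Averaging a polynomial over a centered Gaussian shift $B$ applies the operator $\exp(\frac12\bbE\partial_B^2)$. Such operators commute. So it suffices to show that $\bbE\partial^2_{1\otimes H}+\bbE\partial^2_{X\otimes1}$ annihilates $\Det$, and we may check this at invertible Hermitian $\calA$. With $R=\calA^{-1}$,
\[
\partial_B^2\Det\calA=\big((\tr RB)^2-\tr (RB)^2\big)\Det\calA .
\]
Let $P,P'$ be the orthogonal projections of $\bbH$ onto $\bbF,\bbF'$. Summing over the standard basis of $\bbF$ gives $\sum_eexe^*=\beta P'x$ and $\sum_eexe=2x-\beta P'x$, and likewise for $\bbF'$. Hence for $x\in\bbH$
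\begin{align*}
\bbE H_{ab}xH_{cd}&=\delta_{ad}\delta_{bc}P'x+\delta_{ac}\delta_{bd}(\tfrac2\beta-P')x,\\
\bbE X_{ab}xX_{cd}&=\delta_{ad}\delta_{bc}\tfrac2\beta Px+\delta_{ac}\delta_{bd}(1-\tfrac2\beta P)x .
\end{align*}
Let $r,t\le q$ and $a,b\le p$ be summation indices, and put $T=\sum\tr (R_{ra,rb}\,PR_{tb,ta})$ and $T'=\sum\tr (R_{ra,ta}\,P'R_{tb,rb})$. Then $\bbE(\tr RB)^2$ equals $\frac2\beta T$ for $B=1\otimes H$ and $T'$ for $B=X\otimes1$. The two averaged second derivatives, divided by $\Det\calA$, are therefore
\[
\tfrac2\beta T-T'-\sum\tr \big(R_{ra,tb}(\tfrac2\beta-P')R_{ta,rb}\big),\qquad
T'-\tfrac2\beta T-\sum\tr\big(R_{ra,tb}(1-\tfrac2\beta P)R_{ta,rb}^*\big).
\]
They add up to zero, because $(\frac2\beta-P')x+(1-\frac2\beta P)x^*=0$ for each of $\beta=1,2,4$.
\end{proof}

\section{Finite rank perturbations}

Let $\{\lambda_j\}_{j\ge1}$ be the $\mathrm{Sine}_\beta$ process, ordered by modulus. Let $w_j\in\bbF^M$ be standard Gaussian vectors, independent of it and of each other. We build the limiting scattering matrix from these data.

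\begin{definition}
Consider random $M\times M$ matrix functions
\[
K_N(z)=A_N+\epsilon_Nz+\sum_j\frac{w_j^N(w_j^{N})^*}{\mu_j-z},
\]
with $A_N$ Hermitian, $\epsilon_N\ge0$, and finitely many $\mu_j\in\bbR$, $w_j^N\in\bbF^M$. The sequence is \emph{admissible} if the marked points $(\mu_j,w_j^N)$ converge in law to $(\lambda_j,w_j)$ over each bounded interval, and $K_N(iy)\to i$ in probability as first $N\to\infty$ and then $y\to\infty$.
\end{definition}

\begin{lemma}\label{lmAdm}
Take a regular sequence with eigenvectors $\psi_j$, and an independent matrix $\Xi$ with $M$ columns. Suppose that $\Xi$ is standard Gaussian. Alternatively, suppose that $\beta=1$, that $\max_j\|\psi_j\|_\infty\to0$ in probability, and that $\Xi$ has independent entries with a fixed centered subgaussian law of variance $1$. Then, with $w_j^N=\Xi^*\psi_j$, the sequence
\begin{equation}\label{KN}
K_N(z)=-\frac{\re m}{\im m}+\sum_j\frac{w_j^N(w_j^{N})^*}{\mu_j-z}
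\end{equation}
is admissible.
\end{lemma}
\begin{proof}
Condition on the Hermitian matrix. The vectors $w_j^N$ are independent standard Gaussians in the first case. In the second case any bounded number of them are asymptotically so, by Lindeberg's theorem. At $z=iy$ the sum in~\eqref{KN} has conditional mean $\sum_j(\mu_j-iy)^{-1}$ times the identity. Its entries are quadratic forms in $\Xi$, so their conditional variances are at most a constant times $\sum_j|\mu_j-iy|^{-2}=y^{-1}\im\sum_j(\mu_j-iy)^{-1}$. Now use regularity.
\end{proof}

\begin{lemma}\label{lmK}
The limit in probability
\begin{equation}\label{K}
K(z)=\lim_{y\to\infty}\sum_jw_jw_j^*\Big(\frac1{\lambda_j-z}-\frac{\lambda_j}{\lambda_j^2+y^2}\Big)
\end{equation}
exists and is meromorphic in $z$. Each admissible sequence can be coupled with $K$ so that, almost surely, the marked points converge and $K_N\to K$ locally uniformly on $\bbC\setminus\{\lambda_j\}$.
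\end{lemma}
\begin{proof}
We follow~\cite{AW}. Admissible sequences exist by Lemmas~\ref{lmKnown} and~\ref{lmAdm}. They consist of Herglotz functions, and Herglotz functions bounded at one point form a normal family on $\bbC_+$. So $K_N$ is tight.

Let $K_\infty$ be a subsequential limit, taken jointly with the marked points. Its representing measure is $\sum w_jw_j^*\delta_{\lambda_j}$, and $K_\infty(iy)\to i$ in probability. In particular its Herglotz representation has no linear term, and the sum in~\eqref{K} equals $K_\infty(z)-\re K_\infty(iy)$. Thus the limit~\eqref{K} exists and equals $K_\infty$, and the whole sequence converges in law.

Take a Skorokhod coupling. After the terms with $|\mu_j|<R$ are subtracted, we have convergent Herglotz functions without mass in $(-R,R)$. They are locally bounded in $|z|<R$, so they converge there by Vitali's theorem.
\end{proof}

Fix complex diagonal $M\times M$ matrices $\omega$ and $\phi$, with $\eta=\im\omega>0$ and $|\phi_c|=1$. Define
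\begin{equation}\label{S}
S[K]=\phi\big(1+2i\eta^{1/2}(K-\omega)^{-1}\eta^{1/2}\big)\phi,\qquad s_c=\phi_c^2\,\frac{\bar\omega_c+i}{\omega_c+i}.
\end{equation}
Thus $s=\diag(s_c)$ is the value of $S[K]$ at $-i\infty$, known as the optical scattering matrix, and $|s_c|<1$. Let $\calR(\omega,\phi)$ be the process of poles and residues of $S[K]$. We first determine which configurations occur.

\begin{proposition}\label{prConf}
Almost surely $\Det(K-\omega)$ has a simple pole at each $\lambda_j$, and its zeros are simple and lie in $\bbC_+$. These zeros are the poles of $S[K]$. Any $k$ distinct points of $\calR(\omega,\phi)$ form an element of $\Omega_k$.
\end{proposition}
\begin{proof}
For $\im z\le0$, $z\notin\{\lambda_j\}$, we have $\im(K-\omega)<0$, so $K-\omega$ is invertible. Near $\lambda_j$ write $K=K_0+w_jw_j^*/(\lambda_j-z)$. Then
\[
\Det(K-\omega)=\Det(K_0-\omega)\Big(1+\frac{w_j^*(K_0-\omega)^{-1}w_j}{\lambda_j-z}\Big),
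\]
and the numerator has positive imaginary part at $\lambda_j$. So $\lambda_j$ is a simple pole of the determinant, and $(K-\omega)^{-1}$ is regular there.

We use the following fact twice. For almost all $w_1,\dots,w_{Mq}$, the only polynomial $P$ of degree less than $q$ with coefficients in $\bbF^M$ that satisfies
\begin{equation}\label{generic}
w_j^*P(\lambda_j)=0,\qquad 1\le j\le Mq,
\end{equation}
is $P=0$. Indeed, this is a square real linear system. Its determinant is a polynomial in the $w_j$, and it is nonzero when each coordinate vector occurs $q$ times among them.

To prove simplicity, fix all $\lambda_j$ and all $w_j$ with $j>4M$. Restrict $w=(w_1,\dots,w_{4M})$ to the open set of full measure where the fact holds with $q=4$. We claim that $(w,z)\mapsto(K(z),K'(z))$, $z\in\bbC_+$, is a submersion into pairs of self-dual matrices. Suppose that $\re\tr(A_1K+A_2K')$, with self-dual $A_1,A_2$, has zero derivative in $w$. Then $w_j^*A(\lambda_j)=0$ for $j\le4M$, where
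\[
A(\lambda)=\re\big(A_1(\lambda-z)^{-1}+A_2(\lambda-z)^{-2}\big).
\]
The columns of $|\lambda-z|^4A(\lambda)$ have degree at most $3$. Hence $A_1=A_2=0$, which proves the claim.

The polynomial $\Det$ has no repeated factor. So the equations $\Det(K-\omega)=\frac d{dz}\Det(K-\omega)=0$ define an algebraic set of pairs $(K,K')$ of real codimension at least $4$. Its preimage has the same property. Since $z$ has two real coordinates, the preimage projects to a null set of $w$.

At a simple zero $z_a$, the matrix $K(z_a)-\omega$ is congruent to $0\oplus1_{M-1}$. By the Schur complement formula, $(K-\omega)^{-1}$ has residue $p_ap_a^\dagger$, where $K(z_a)p_a=\omega p_a$ and $p_a^\dagger K'(z_a)p_a=1$. Thus $u_a=\phi\eta^{1/2}p_a$. Consider the square summable vectors $v_a=(w_j^*p_a/(\lambda_j-z_a))_{j\ge1}$. The identity
\[
\frac{K(z)-K(z')}{z-z'}=\sum_j\frac{w_jw_j^*}{(\lambda_j-z)(\lambda_j-z')}
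\]
gives $v^\dagger v=1$ and $\bar v^\dagger v=C$, so $G=[v]^*[v]$. If $G$ were singular, we would have $\re(vx)=0$ for some nonzero $x\in\bbA^k$. The rational function $\re\sum_ap_ax_a/(\lambda-z_a)$ is nonzero, because $p_a^\dagger K'(z_a)p_ax_a=x_a$. Its numerator would violate~\eqref{generic} with $q=2k$.
\end{proof}

We return to~\eqref{eff}. Write $W=U\gamma^{1/2}$, where $U^*U=1$ and $\gamma=\diag(\gamma_1,\dots,\gamma_M)>0$ is fixed. We rescale the eigenvalues $\calE_j$ of $H_{eff}$ and the residues by
\begin{equation}\label{scale}
z_j=N(\calE_j-E)\im m,\qquad u_j=\sqrt{N\im m}\;W^*v_j .
\end{equation}

\begin{theorem}[Universality]\label{thmLimit}
Assume one of the following.
\begin{itemize}
\item[(i)] $H$ is regular at $E$ with value $m$, and $U$ is a uniformly distributed isometry over $\bbF$, independent of $H$.
\item[(ii)] $H$ is a Wigner matrix, $|E|<2$, $m=m_{sc}(E+i0)$, and $U$ consists of the first $M$ coordinate vectors.
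\end{itemize}
Then, with probability tending to one, all $z_j$ in a given bounded set are simple and have nonzero residues. The marked points~\eqref{scale} converge in law, over bounded subsets of $\bbC$, to a process $\calR(\omega,\phi)$ with
\begin{equation}\label{sc}
s_c=\frac{1-i\gamma_c\bar m}{1+i\gamma_c\bar m}.
\end{equation}
\end{theorem}
\begin{remarks}
1. By Theorem~\ref{thmMain} below, the law of the limit depends only on $\beta$ and $s$.

2. If the law of $H$ is invariant, as for the Gaussian ensembles, then (i) covers every $U$ independent of $H$.
\end{remarks}
\begin{proof}
Let $K_N$ be admissible and coupled as in Lemma~\ref{lmK}. The functions $\Det(K_N-\omega)\prod_{|\mu_j|<R}(z-\mu_j)$ are analytic in $|z|<R$, and they converge locally uniformly there by the maximum principle. By Proposition~\ref{prConf} the limit has only simple non-real zeros. Hurwitz's theorem gives convergence of the zeros, and Cauchy's formula gives convergence of the residues of $S[K_N]$.

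It remains to write the rescaled scattering matrix as $S[K_N]$, in such a way that the $z_j$ are the zeros of $\Det(K_N-\omega)\prod_j(z-\mu_j)$. Put $\calE=E+z/(N\im m)$.

(i) Let $\mathcal K=W^*(H-\calE)^{-1}W$. Then $S=-1+2(1+i\mathcal K)^{-1}$ and $\Det(H_{eff}-\calE)=\Det(H-\calE)\Det(1+i\mathcal K)$. So we may take
\[
K_N=\frac{U^*(H-\calE)^{-1}U-\re m}{\im m},\qquad\omega=\frac{i\gamma^{-1}-\re m}{\im m},\qquad\phi=i .
\]
We have $U=\Xi(\Xi^*\Xi)^{-1/2}$ with $\Xi$ standard Gaussian, and $\Xi^*\Xi/N\to1$. Hence $K_N$ is admissible by Lemma~\ref{lmAdm}.

(ii) Let $H_0$ be the top left $M\times M$ block of $H$, let $\Xi/\sqrt N$ be the block below it, and let $H_1$ be the remaining diagonal block. By the Schur complement formula we may take
\[
K_N=\frac{N^{-1}\Xi^*(H_1-\calE)^{-1}\Xi-\re m+\calE-E-H_0}{\im m},\qquad\omega=\frac{i\gamma-E-\re m}{\im m},\qquad\phi=1 .
\]
The matrix $H_1$ is $\sqrt{1-M/N}$ times a Wigner matrix. On the local scale this factor amounts in the limit to a translation, so $H_1$ is regular by Lemma~\ref{lmKnown}. Since $\calE-E-H_0\to0$, Lemma~\ref{lmAdm} shows that $K_N$ is admissible.

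In both cases~\eqref{S} gives~\eqref{sc}. In (ii) one uses $E+\bar m=-1/\bar m$.
\end{proof}

\section{Joint distribution of poles and residues}

\subsection{Correlation functions}

The channels enter through the diagonal matrices $g$ and $h$ with entries
\[
g_c=\frac{1+|s_c|^2}{1-|s_c|^2},\qquad h_c=\frac{2s_c}{1-|s_c|^2}.
\]
For $(z,u)\in\Omega_k$ and $C$ as in~\eqref{CG}, define
\begin{align}
\calV&=2\re\tr\big((\bar CC-1)^{-1}(\bar C\,\bar u^\dagger gu-u^\dagger\bar hu)\big),\label{V}\\
L(w)&=w-\bar\bz-C(w-\bz)\bar C,\qquad w\in\bbC .\label{L}
\end{align}
Let $l=\beta k$. Let $\zeta_1,\dots,\zeta_l$ list the points $z_1,\dots,z_k$, each $\beta$ times. For $r\le l$ put
\[
\zeta_{l+r}=\bar\zeta_r,\qquad L_r=L(\zeta_r),\qquad L_{l+r}=\bar L_r,\qquad u^{(r)}=\bar u,\qquad u^{(l+r)}=u .
\]
Write $\zeta=\diag(\zeta_r)$, and let $u_c^{(r)}$ be the $c$-th row of $u^{(r)}$.

Let $dQ$ be the invariant probability measure on the Grassmannian
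\[
\{Q\in\calH_{2l}(\bbF'):Q^2=1,\ \tr Q=0\}.
\]
In terms of the $l\times l$ blocks of $Q$ put
\[
\Sigma_c=\begin{pmatrix}g_c+Q_{11}&0\\0&g_c-Q_{22}\end{pmatrix}^{-1}\begin{pmatrix}h_c&Q_{12}\\Q_{21}&-\bar h_c\end{pmatrix}.
\]
Let $\calM(Q)$ be the self-dual matrix with the $k\times k$ blocks
\[
\calM_{rt}=\delta_{rt}L_r-2i\sum_{c=1}^M(\Sigma_c)_{rt}\,(u_c^{(r)})^\dagger u_c^{(t)},\qquad1\le r,t\le2l,
\]
and let
\begin{equation}\label{I}
I(z,u)=\int e^{i\tr\zeta Q}\,\Det\calM(Q)\prod_{c=1}^M\Det(g_c+Q_{11})\,dQ .
\end{equation}

\begin{theorem}[Correlation functions]\label{thmMain}
Let $\beta\in\{1,2,4\}$ and $M,k\ge1$. The $k$-point correlation function of $\calR(\omega,\phi)$ vanishes outside $\Omega_k$, and on $\Omega_k$ it equals
\begin{equation}\label{main}
R_k(z,u)=c_k\,\Big|\det\Big(\frac1{z_a-\bar z_b}\Big)_{a,b=1}^k\Big|^\beta\,
\frac{e^{-\beta\calV}\,I(z,u)}{\Det(C\bar C-1)^{2-\beta+\beta M/2+2\beta k}},
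\end{equation}
where
\[
c_k=4^{\beta k^2}\Big(\frac{2\beta}\pi\Big)^{k(\beta M+2-\beta)}\Pi_k,\qquad
\Pi_k=\prod_{j=1}^{\beta k}\frac{\Gamma(2j/\beta)}{\Gamma(2j/\beta+2k)} .
\]
These functions determine the law of the process.
\end{theorem}

\begin{remarks}
1. By Theorem~\ref{thmLimit}, formula~\eqref{main} with~\eqref{sc} describes the bulk limit of~\eqref{eff} for the three Gaussian ensembles and for Wigner matrices.

2. The proof shows that the product of determinants in~\eqref{I} is a polynomial in $Q$.

3. The right side of~\eqref{main} is unchanged if the $c$-th row of $u$ is multiplied by $e^{i\theta}$ and $s_c$ by $e^{2i\theta}$. So the law of the poles depends only on the transmission coefficients $1-|s_c|^2$.

4. Since $\bar v^\dagger v=C$, the theorem also gives the joint law of the eigenvector overlaps of any number of resonances.
\end{remarks}

\begin{proof}
Put $\kappa=-\omega^{-1}$ and $\sigma=\im\kappa>0$. By Remark 3 we may assume that $\phi_c=|\kappa_c|/\kappa_c$. Then
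\begin{equation}\label{gh}
s_c=\frac{\bar\kappa_c+i}{\kappa_c+i},\qquad g_c=\frac{1+|\kappa_c|^2}{2\sigma_c},\qquad h_c=\frac{1+\bar\kappa_c^2}{2\sigma_c}=g_c-\sigma_c-i\re\kappa_c .
\end{equation}
We compute with the matrix
\[
Z=H+\Xi\kappa\,\Xi^*,
\]
where $H\in\calH_N(\bbF)$ has density proportional to $e^{-\beta\tr H^2/4N}$, and $\Xi\in\bbF^{N\times M}$ is an independent standard Gaussian matrix. We mark its eigenvalues with $u_j=\sigma^{1/2}\Xi^*v_j$.

The sequence $K_N=\Xi^*(H-z)^{-1}\Xi$ is admissible, by Lemma~\ref{lmAdm} for $H/N$ at $E=0$. Moreover
\begin{gather*}
1+2i\sigma^{1/2}\Xi^*(z-Z)^{-1}\Xi\sigma^{1/2}=S[K_N],\\
\Det(Z-z)=\det\kappa\,\Det(H-z)\Det(K_N-\omega).
\end{gather*}
So the marked eigenvalues of $Z$ converge to $\calR(\omega,\phi)$, as in the proof of Theorem~\ref{thmLimit}. We first find their correlation functions at finite $N$.

Let $n=2k$, and let $d=2\beta k^2+(2-\beta)k$ be the dimension of $\calH_n(\bbF)$. Put
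\begin{gather*}
\Gamma_n(x)=(2\pi)^{(d-n)/2}\prod_{j=0}^{n-1}\Gamma(x-\tfrac{\beta j}2),\\
b_N=\frac{\pi^{lN}}{\Gamma_n(\beta N/2)}\Big(\frac\beta{4\pi N}\Big)^{d/2}\Big(\frac\beta{2\pi N}\Big)^{l(N-n)}.
\end{gather*}
For $(z,u)\in\Omega_k$ put $p=\sigma^{-1/2}u$ and $J=\left(\begin{smallmatrix}\re\bz&\im\bz\\-\im\bz&\re\bz\end{smallmatrix}\right)$, so that $[x\bz]=[x]J$. Let
\begin{equation}\label{PP}
P_1=[p]G^{-1/2},\qquad P_2=[\kappa p]G^{-1/2},\qquad H_{11}=G^{1/2}JG^{-1/2}-P_1^*P_2 .
\end{equation}
Let $H'$ be the bottom right $(N-n)\times(N-n)$ block of $H$, and let $\Xi'$ be the last $N-n$ rows of $\Xi$. Define
\begin{equation}\label{chi}
\chi(w)=\frac1{\Det(1-C\bar C)}\Det\begin{pmatrix}L(w)-2i\bar u^\dagger\bar u&-2i\bar u^\dagger\sigma^{1/2}\Xi'^*\\-2i\,\Xi'\sigma^{1/2}\bar u&w-H'-\Xi'\kappa\,\Xi'^*\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lmFinite}
Let $N>n$. On $\Omega_k$ the matrix $H_{11}$ is Hermitian, and the $k$-point correlation function of the marked simple eigenvalues of $Z$ is
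\begin{multline}\label{finite}
R_k^N=b_N\,4^{\beta k^2}\Big(\frac\beta{2\pi}\Big)^{lM}(\det\sigma)^{-l}\,
\Big|\det\Big(\frac1{z_a-\bar z_b}\Big)\Big|^\beta(\Det G)^{\beta-2-\beta M/2}\\
\times e^{-\frac\beta2\|P_1\|^2-\frac\beta{4N}\|H_{11}\|^2}\;
\bbE\Big(e^{-\frac\beta{2N}\|\Xi'P_2\|^2}\prod_{a=1}^k|\chi(z_a)|^{2\beta}\Big).
\end{multline}
\end{lemma}
\begin{proof}
For a smooth map $\Phi$ into a Euclidean space, $\delta(\Phi)\,dx$ denotes the coarea measure on the part of $\{\Phi=0\}$ where $d\Phi$ is onto. It can be evaluated by solving the equations one group at a time, in any order, and dividing by the Jacobian at each step.

Besides $H$ and $\Xi$, take as variables $z\in\bbC^k$, $p\in\bbA^{M\times k}$, $v\in\bbA^{N\times k}$, and $\alpha\in\bbA^{k\times k}$ with $\alpha^\dagger=-\alpha$. Let
\[
\Phi=\Big(Hv+\Xi\kappa p-v(\bz+\alpha),\quad\tfrac12(v^\dagger v-1),\quad\Xi^*v-p\Big),
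\]
where the second component takes values in self-dual matrices. If $\Phi=0$, then $\bz+\alpha=v^\dagger Zv$ is self-dual. So $\alpha=0$, and the columns of $v$ are eigenvectors. The variable $\alpha$ only serves to make the equations independent. On $\{\Phi=0\}$ put
\[
\chi_0(w)=\frac{\Det(w-Z)}{\prod_a(w-z_a)},\qquad\calJ=\prod_{a<b}|z_a-z_b|^{2\beta}\prod_a|\chi_0(z_a)|^{2\beta}.
\]
For $f\ge0$ supported in $\Omega_k$, we evaluate in two ways
\begin{equation}\label{two}
\bbE\int f(z,\sigma^{1/2}p)\,\calJ\,\delta(\Phi)\,dv\,d\alpha\,dz\,dp .
\end{equation}

\emph{First evaluation.} Fix $H$ and $\Xi$. We have $\calJ\ne0$ exactly when all $z_a$ are simple eigenvalues. The third equation determines $p$, with Jacobian $1$. Write a variation of $v$ as $v(x+y)+v'$, where $x^\dagger=x$, $y^\dagger=-y$ and $v^\dagger v'=0$. The linearizations of the first two equations are
\[
v\big(\bz(x+y)-(x+y)\bz-\dot\bz-\alpha\big)+Zv'-v'\bz\qquad\text{and}\qquad x .
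\]
The same splitting of $\bbA^{N\times k}$ is used in the source and in the target, so its Jacobian cancels.

The second equation determines $x$. The map $v'\mapsto Zv'-v'\bz$ has real Jacobian $\prod_a|\chi_0(z_a)|^{2\beta}$. The anti-self-dual part of the bracket determines $\alpha$. Its self-dual part $\bz y-y\bz-\dot\bz$ determines $\dot\bz$ and the off-diagonal part of $y$, with Jacobian $\prod_{a<b}|z_a-z_b|^{2\beta}$. The diagonal of $y$ remains free and carries the measure $dq$. The total Jacobian is $\calJ$, so~\eqref{two} equals the left side of~\eqref{corr}.

\emph{Second evaluation.} Fix $z,p,v,\alpha$. For the moment let $G$ denote $[v]^*[v]$. On $\{\Phi=0\}$ it agrees with~\eqref{CG}, so we may assume $G>0$. Rotate $H$ and $\Xi$ by a unitary matrix over $\bbF$ whose first $n$ columns are $[v]G^{-1/2}$. This preserves their law. Call the resulting blocks $H_{11},H_{21},H'$ and $\Xi_1,\Xi'$. The third and first equations become
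\[
\Xi_1^*G^{1/2}=[p],\qquad H_{21}G^{1/2}=-\Xi'[\kappa p],\qquad H_{11}G^{1/2}=G^{-1/2}\Upsilon,
\]
where $\Upsilon=[v]^*[v(\bz+\alpha)]-[p]^*[\kappa p]$.

We solve them for $\Xi_1$, $H_{21}$ and $H_{11}$. This produces the factor $(\Det G)^{-\beta(N+M)/2}$ and the three Gaussian densities
\[
\Big(\frac\beta{2\pi}\Big)^{lM}e^{-\frac\beta2\|P_1\|^2},\quad
\Big(\frac\beta{2\pi N}\Big)^{l(N-n)}e^{-\frac\beta{2N}\|\Xi'P_2\|^2},\quad
\Big(\frac\beta{4\pi N}\Big)^{d/2}e^{-\frac\beta{4N}\|H_{11}\|^2}.
\]
Since $H_{11}$ is Hermitian, a constraint on $\Psi=\frac12(\Upsilon-\Upsilon^*)$ is left over, namely
\[
\delta(G^{-1/2}\Psi G^{-1/2})=(\Det G)^{\beta(n+1)/2-1}\delta(\Psi).
\]
We show below that $\chi_0=\chi$. The remaining integrand then depends on $v$ only through $G$. By the Wishart formula~\cite[Ch.~XVI]{FaK}, we may replace $dv$ by
\[
\frac{\pi^{lN}}{\Gamma_n(\beta N/2)}(\Det G)^{\beta(N-n+1)/2-1}\,dG .
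\]
The three powers of $\Det G$ add up to $\beta-2-\beta M/2$.

To integrate over $G$ and $\alpha$, write
\[
\Theta^\dagger G\Theta=\begin{pmatrix}A&\bar C\\C&\bar A\end{pmatrix},\qquad
\Theta^\dagger\Psi\Theta=\begin{pmatrix}\Psi_1&\bar\Psi_2\\\Psi_2&\bar\Psi_1\end{pmatrix},
\]
where $A=v^\dagger v$ and $C=\bar v^\dagger v$ are now variables. Since $\Theta/\sqrt2$ is unitary,
\[
dG=2^{-d/2}\,dA\,dC,\qquad\delta(\Psi)=2^{(\beta n^2-d)/2}\,\delta(\Psi_1)\delta(\Psi_2).
\]
The variables $C$ and $A$ have real dimensions $\beta k^2$ and $d-\beta k^2$. The second equation sets $A=1$ and contributes $2^{d-\beta k^2}$. Then $\Psi_1=\alpha$, and at $\alpha=0$
\[
\Psi_2=\tfrac12\big(C\bz-\bar\bz C-2i\bar u^\dagger u\big).
\]
So $\delta(\Psi_2)$ sets $C$ equal to~\eqref{CG} and contributes $2^{\beta k^2}\prod_{a,b}|z_a-\bar z_b|^{-\beta}$. At this point $\Psi=0$, so $H_{11}$ is given by~\eqref{PP} and is Hermitian.

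The powers of $2$ multiply to $4^{\beta k^2}$. The last product and the first factor of $\calJ$ combine into the Cauchy determinant. Finally $dp=(\det\sigma)^{-l}du$. This gives~\eqref{finite}.

It remains to show that $\chi_0=\chi$. Take the basis formed by the columns of $v$, the columns of $\bar v-v\bar C$, and the last $N-n$ rotated coordinate vectors. Its Gram matrix with respect to $\dagger$ is $1\oplus(1-C\bar C)\oplus1$. We have
\[
Zv=v\bz,\qquad Z\bar v=\bar v\bar\bz+2i\,\Xi\sigma^{1/2}\bar u .
\]
Hence the matrix of the form $x^\dagger(w-Z)y$ in this basis is the direct sum of $w-\bz$ and the block matrix in~\eqref{chi}. Taking $\Det$ finishes the proof.
\end{proof}

\begin{lemma}\label{lmAsymp}
Locally uniformly on $\Omega_k$,
\begin{multline*}
\lim_{N\to\infty}b_N\,\bbE\Big(e^{-\frac\beta{2N}\|\Xi'P_2\|^2}\prod_a|\chi(z_a)|^{2\beta}\Big)\\
=\Big(\frac\beta{2\pi}\Big)^{(2-\beta)k}\Pi_k\,\det(2\sigma)^{l}\,e^{-\frac\beta2\|P_2\|^2}\frac{I(z,u)}{\Det(C\bar C-1)^{2l}} .
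\end{multline*}
\end{lemma}
\begin{proof}
Condition on $\Xi'$. By invariance of $H'$, we may assume that the first $M$ rows of $\Xi'$ form the matrix $\sqrt NT$, where $T=(\Xi'^*\Xi'/N)^{1/2}$, and that the other rows vanish. Note that $T\to1$ in every $L^q$.

Up to the factor $\Det(C\bar C-1)^{-2l}$, the product of the $|\chi(z_a)|^{2\beta}$ is the determinant of a direct sum of $2l$ matrices. These are the block matrices in~\eqref{chi} at $w=\zeta_1,\dots,\zeta_l$, and their conjugates. By Lemma~\ref{lmDual} we may replace $1_{2l}\otimes H'$ by $iNY\otimes1$, where $Y\in\calH_{2l}(\bbF')$ has density proportional to $e^{-N\tr Y^2/2}$. The last $N-n-M$ coordinates then decouple. Dividing the rows and columns of the other $M$ coordinates by $\sqrt N$, we find that the expectation in the lemma equals
\begin{equation}\label{dual}
\frac{N^{2l(N-n)}}{\Det(C\bar C-1)^{2l}}\;\bbE\Big(\Det(\zeta/N-iY)^{N-n-M}F_N(Y)\Big).
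\end{equation}
Here $F_N$, which includes the average over $T$, is a polynomial of bounded degree. Its coefficients converge locally uniformly to those of $e^{-\beta\|P_2\|^2/2}\Det\calB(Y)$, where $\calB$ is the following self-dual matrix.

Let $\Lambda=\diag(\Lambda_r)=1_l\oplus(-1_l)$ and $\boldsymbol\kappa_c=\re\kappa_c+i\sigma_c\Lambda$. The top left block of $\calB(Y)$ is $\bigoplus_r\big(L_r-2i\Lambda_r(u^{(r)})^\dagger u^{(r)}\big)$, and the bottom right block is $\bigoplus_c(-iY-\boldsymbol\kappa_c)$. In the bottom left block, row $(c,r)$ contains $-2i\Lambda_r\sigma_c^{1/2}u_c^{(r)}$ in the $r$-th group of columns and zeros elsewhere.

We apply Laplace's method to the eigenvalues $y_j$ of $Y$. By the singular value inequalities,
\[
|\Det(\zeta/N-iY)|\le\prod_j(|y_j|+\|\zeta\|/N).
\]
The function $|y|e^{-y^2/2}$ has nondegenerate maxima at $\pm1$. So the region where some $|y_j|\notin[\frac12,2]$ is exponentially negligible. On the rest we put $y_j=\pm1+x_j/\sqrt N$ and have a Gaussian majorant in $x$.

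Let $d'_q=q+\beta'q(q-1)/2$. Before normalization, the region with $q$ positive eigenvalues contributes $O\big(e^{-Nl}N^{-(d'_q+d'_{2l-q})/2}\big)$. This order is strictly largest at $q=l$. There $Y$ tends to a matrix $Q$ with law $dQ$, and
\[
\Det(\zeta/N-iY)^{N-n-M}=\big(e^{i\tr\zeta Q}+o(1)\big)\prod_j|y_j|^N .
\]
Recall Mehta's integral~\cite[Ch.~4]{For}:
\[
\int_{\bbR^q}e^{-\frac\tau2\sum x_j^2}\prod_{a<b}|x_a-x_b|^{\beta'}dx=\tau^{-d_q'/2}\,\mathsf Z_q,\qquad
\mathsf Z_q=(2\pi)^{q/2}q!\prod_{j=1}^q\frac{\Gamma(2j/\beta)}{\Gamma(2/\beta)} .
\]
By dominated convergence, the expectation in~\eqref{dual} is
\[
\theta_N\Big(e^{-\frac\beta2\|P_2\|^2}\int e^{i\tr\zeta Q}\Det\calB(Q)\,dQ+o(1)\Big),
\]
where
\[
\theta_N=\binom{2l}{l}e^{-Nl}\,2^{\beta'l^2}\,\frac{(2N)^{-d'_l}\,\mathsf Z_l^2}{N^{-d'_{2l}/2}\,\mathsf Z_{2l}}=2^dN^{2\beta k^2}e^{-Nl}\,\Pi_k .
\]
Stirling's formula gives $b_N\sim(\beta/4\pi)^d(2\pi N/\beta)^{2\beta k^2}e^{Nl}N^{-2lN}$. Therefore
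\[
b_NN^{2l(N-n)}\theta_N\to(\beta/2\pi)^{(2-\beta)k}\,\Pi_k .
\]

It remains to compute $\Det\calB(Q)$. By the cosine-sine decomposition, a unitary matrix commuting with $\Lambda$ splits $Q$ into $l$ real blocks $\left(\begin{smallmatrix}\lambda&\lambda'\\\lambda'&-\lambda\end{smallmatrix}\right)$ with $\lambda^2+\lambda'^2=1$. Here $\lambda$ runs over the eigenvalues of $Q_{11}$. On such a block, by~\eqref{gh}, the matrix $iQ+\boldsymbol\kappa_c$ has determinant $2\sigma_c(g_c+\lambda)$, and
\[
2i\Lambda+4\sigma_c\Lambda(iQ+\boldsymbol\kappa_c)^{-1}\Lambda=\frac{2i}{g_c+\lambda}\begin{pmatrix}h_c&\lambda'\\\lambda'&-\bar h_c\end{pmatrix}.
\]
The right side is the corresponding block of $2i\Sigma_c$. So the Schur complement of the bottom right block of $\calB(Q)$ is $\calM(Q)$, and
\begin{equation}\label{BM}
\Det\calB(Q)=\det(2\sigma)^l\,\Det\calM(Q)\prod_c\Det(g_c+Q_{11}).
\end{equation}
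This proves the lemma.
\end{proof}

Inverting the block matrix in~\eqref{Theta} gives, for $x\in\bbA^{M\times k}$,
\[
\|[x]G^{-1/2}\|^2=2\re\tr\big((\bar CC-1)^{-1}(\bar C\bar x^\dagger x-x^\dagger x)\big).
\]
Taking $x=p$ and $x=\kappa p$ and using~\eqref{gh}, we obtain
\begin{equation}\label{VP}
\calV=\tfrac12\big(\|P_1\|^2+\|P_2\|^2\big).
\end{equation}
Lemmas~\ref{lmFinite} and~\ref{lmAsymp}, together with~\eqref{Theta} and~\eqref{VP}, show that $R_k^N$ converges to the right side of~\eqref{main}, locally uniformly on $\Omega_k$.

To identify this limit with the correlation function of $\calR(\omega,\phi)$, we need uniform integrability. Let $\mu_j$ be the eigenvalues of $H$. For $\im z<0$ the $M$ eigenvalues of $K_N(z)-\omega$ lie in the lower half-plane. Hence the argument of
\[
\Det(K_N(z)-\omega)=\mathrm{const}\prod_j\frac{z-z_j}{z-\mu_j}
\]
varies by at most $M\pi$ there. Follow it from $-R-i0$ to $R-i0$. Each $z_j$ contributes the angle under which it sees $[-R,R]$. This angle is nonnegative, and it is at least $\pi/2$ if $|z_j|<R$. Each $\mu_j\in(-R,R)$ contributes $-\pi$. Thus
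\[
\#\{j:|z_j|<R\}\le2\,\#\{j:|\mu_j|\le R\}+2M .
\]
By Lemma~\ref{lmKnown}(i), these counts have exponential moments of all orders, bounded uniformly in $N$.

So the left side of~\eqref{corr} converges for each continuous $f$ with compact support in $\Omega_k$. This proves~\eqref{main} on $\Omega_k$. By Proposition~\ref{prConf}, the limiting correlation measure has no mass outside $\Omega_k$. The exponential moment bounds pass to the limit, so the correlation functions determine the law.
\end{proof}

\subsubsection*{Examples}
(1) Let $\beta=k=1$ and $y=\im z$, and let $u_c$ be the components of $u\in\bbC^M$. Then $C=\|u\|^2/y$, and $O=C^2$ is the diagonal overlap, or Petermann factor. The condition $G>0$ means $O>1$. The Grassmannian is the sphere $S^4$, on which $\lambda=Q_{11}$ has density $\frac34(1-\lambda^2)$. Formula~\eqref{main} becomes
\begin{multline*}
R_1(z,u)=\frac{(2/\pi)^{M+1}}{y\,(O-1)^{3+M/2}}\exp\Big(-\frac2{O-1}\sum_c\big(\sqrt O\,g_c|u_c|^2-\re(\bar h_cu_c^2)\big)\Big)\\
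\times\int_{-1}^1\bigg(\Big|y-\sum_c\frac{\bar h_cu_c^2}{g_c+\lambda}\Big|^2+(1-\lambda^2)\Big(\sum_c\frac{|u_c|^2}{g_c+\lambda}\Big)^2\bigg)\\
\times(1-\lambda^2)\,e^{-2y\lambda}\prod_c(g_c+\lambda)\,d\lambda .
\end{multline*}
This is the joint density of the width and of all $M$ decay amplitudes of a resonance, at arbitrary coupling.

\medskip

(2) If in addition the coupling is perfect, $s=0$, then $g_c=1$ and $h_c=0$. Integrating over the direction of $u$, we find that the pairs $(z_j,O_j)$ have intensity
\begin{multline*}
\frac{2^{M-1}y^{M+1}}{\pi\,(M-1)!}\,\frac{O^{M/2-1}}{(O-1)^{M/2+3}}\,e^{-\frac{2yO}{O-1}}\\
\times\int_{-1}^1(1-\lambda)(1+\lambda)^M\big(1+\lambda+(1-\lambda)O\big)e^{-2y\lambda}\,d\lambda .
\end{multline*}
It decays like $O^{-3}$ for every $M$. As a check on the constant, for $M=1$ and $M=2$ direct integration over $y$ and $O$ returns the level density $1/\pi$.

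\subsection{Repulsion of resonances with time-reversal symmetry}

In this subsection $\beta=1$, so $\dagger$ is the transpose and $\rho_2=\frac14\int R_2\,du$.

\begin{theorem}\label{thmRep}
Let $\beta=1$ and $z_0\in\bbC_+$. There is a constant $A\in(0,\infty)$, depending on $z_0$, $M$ and $s$, such that for $z_1,z_2\to z_0$ with $\varepsilon=|z_1-z_2|>0$,
\[
\rho_2(z_1,z_2)\sim\begin{cases}A\,\varepsilon^2,&M=1,\\ A\,\varepsilon^2\log(1/\varepsilon),&M\ge2 .\end{cases}
\]
\end{theorem}
\begin{remarks}
1. A nonnegative $C^2$ function that vanishes on the diagonal is $O(\varepsilon^2)$. So for $M\ge2$ the poles form neither a determinantal nor a Pfaffian process with a $C^2$ kernel.

2. The same logarithm is known from the spacing distribution of $2\times2$ complex symmetric Gaussian matrices, see~\cite{HKKU}. The theorem shows that two open channels, however weakly coupled, already produce it.
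\end{remarks}
\begin{proof}
We first change variables so that the integration is over a bounded set. Let $y_a=\im z_a$. For unit vectors $\bn_1,\bn_2\in\bbC^M$ and $\tau_1,\tau_2\in\bbC\setminus\{0\}$, put $\xi_a=\sqrt{y_a}\,\bn_a$, $\xi=(\xi_1,\xi_2)$, and
\[
B=\begin{pmatrix}z_1&2i\bar\xi_1^\dagger\xi_2\\0&z_2\end{pmatrix},\qquad
\nu=\frac{B_{12}}{z_2-z_1},\qquad
T=\begin{pmatrix}\tau_1&\nu\tau_2\\0&\tau_2\end{pmatrix},\qquad u=\xi T .
\]
We have $BT=T\bz$ and $B-\bar B^\dagger=2i\bar\xi^\dagger\xi$, and therefore $C=\bar T^\dagger T$. With $t_a=\tau_a^{-2}$ let
\[
D=(TT^\dagger)^{-1}=\begin{pmatrix}t_1&-\nu t_1\\-\nu t_1&t_2+\nu^2t_1\end{pmatrix}.
\]
As a Hermitian matrix, $G$ is congruent to $\left(\begin{smallmatrix}C&1\\1&\bar C\end{smallmatrix}\right)$ and hence to $\left(\begin{smallmatrix}1&\bar D\\D&1\end{smallmatrix}\right)$. So $G>0$ if and only if $\|D\|_{op}<1$. Substitution gives
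\begin{gather*}
\det(C\bar C-1)=|\det T|^4\det(1-\bar DD),\\
\calV=2\re\tr\big((1-\bar DD)^{-1}(\bar\xi^\dagger g\xi-\bar D\xi^\dagger\bar h\xi)\big),\\
L(w)=\bar T^\dagger\tilde L(w)\bar T,\qquad\tilde L(w)=\bar D(w-\bar B)-(w-B)D^{-1}.
\end{gather*}
Thus $I=|\det T|^8\tilde I$, where $\tilde I$ is~\eqref{I} with $\xi$ and $\tilde L$ in place of $u$ and $L$.

We have $u_1=\tau_1\xi_1$ and $u_2=\big(1+2i\xi_1\bar\xi_1^\dagger/(z_2-z_1)\big)\tau_2\xi_2$. The matrix in brackets has determinant $(z_2-\bar z_1)/(z_2-z_1)$. Its real Jacobian cancels the Cauchy determinant in~\eqref{main}, up to the factor $1/(4y_1y_2)$. Lebesgue measure on $\bbC^M$ is a constant times the image of $|\tau|^{2M-2}d^2\tau\,d\bn$ under $(\tau,\bn)\mapsto\tau\bn$, and $|\tau|^{-6}d^2\tau$ is a constant times $d^2t$. Hence
\begin{equation}\label{rho2}
\rho_2(z_1,z_2)=\mathrm{const}\,(y_1y_2)^{M-1}\,\bbE_\bn\int_{\|D\|_{op}<1}F(z,\bn,D)\,d^2t_1\,d^2t_2,
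\end{equation}
where $\bn_1,\bn_2$ are independent and uniform, and
\[
F=\det(1-\bar DD)^{-5-M/2}e^{-\calV}P,\qquad P=|\det D|^4\tilde I .
\]

\emph{$F$ is continuous.} By~\eqref{BM} and the expansion of a Pfaffian, the integrand of $\tilde I$ is, for each of the four indices $r$, an affine function of the entries of $\tilde L_r$ and of $\det\tilde L_r$. These quantities become polynomials after multiplication by $\det D$ if $r\le2$, and by $\det\bar D$ if $r>2$. So $P$ is a polynomial in $D$ and $\bar D$, with coefficients continuous in $(z,\bn)$. It follows that $F$ extends continuously to $\|D\|_{op}<1$, including the points with $z_1=z_2$.

\emph{$F$ is bounded} on the domain in~\eqref{rho2}, uniformly for $z_1,z_2$ near $z_0$. To see this, consider the real matrix $\hat J=G^{1/2}JG^{-1/2}$, whose eigenvalues are $z_a$ and $\bar z_a$. By~\eqref{PP} and~\eqref{VP}, its antisymmetric part has norm at most $\calV$. Hence
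\[
\|\hat J\|^2\le\tr\hat J^2+2\calV^2\le\mathrm{const}\,(1+\calV)^2 .
\]
Integrate the resolvent over a fixed circle around $z_0$ in $\bbC_+$. By Cramer's rule, the spectral projection of $\hat J$ for $\{z_1,z_2\}$ has norm at most $\mathrm{const}\,(1+\calV)^3$.

Define $v\in\bbC^{4\times2}$ by $[v]=G^{1/2}$. The projection is onto the range of $v$ along the range of $\bar v$. The matrix $e=vT^{-1}$ has orthonormal columns, and $e^\dagger e=D$. So $\|D\|_{op}$ is the cosine of the smallest angle between the two ranges, and the operator norm of the projection is $(1-\|D\|_{op}^2)^{-1/2}$. Thus $\det(1-\bar DD)^{-1}$ is bounded by a polynomial in $\calV$, and $F$ is bounded.

\emph{The inner integral.} The condition $\|D\|_{op}<1$ implies $|t_1|\le\min(1,|\nu|^{-1})$ and $|t_2+\nu^2t_1|\le1$. So the inner integral in~\eqref{rho2} is $O(\min(1,|\nu|^{-2}))$. Now use $D_{12}$ and $D_{22}$ as integration variables, so that $D_{11}=-D_{12}/\nu$. By dominated convergence and compactness, the inner integral equals
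\begin{equation}\label{inner}
|\nu|^{-2}\big(F_0(\bn)+o(1)\big)\qquad\text{as }z_1,z_2\to z_0\text{ and }\nu\to\infty,
\end{equation}
uniformly in $\bn$. Here $F_0$ is the continuous function
\[
F_0(\bn)=\int_{D_{11}=0,\ \|D\|_{op}<1}F\big((z_0,z_0),\bn,D\big)\,d^2D_{12}\,d^2D_{22} .
\]

We claim that $F_0>0$. Its integrand is nonnegative, being a limit of nonnegative functions. So it suffices to show that the polynomial $P$ does not vanish identically on $\{D_{11}=0\}$. Replace an invertible $D$ in this set by $xD$, and let $x\to+\infty$. The first term of $\tilde L$ dominates, and with $y_0=\im z_0$,
\[
x^{-8}\tilde I\to|\det(2y_0D)|^4\int e^{-2y_0\tr Q_{11}}\prod_c\Det(g_c+Q_{11})\,dQ>0 .
\]

\emph{The average over $\bn$.} We have $|\nu|^2=4y_1y_2\vartheta/\varepsilon^2$, where $\vartheta=|\bar\bn_1^\dagger\bn_2|^2$. If $M=1$, then $\vartheta=1$, and~\eqref{inner} gives the result.

If $M\ge2$, then $\vartheta$ has density $(M-1)(1-\vartheta)^{M-2}$ on $(0,1)$, and $\bbE(F_0\mid\vartheta)$ has a positive limit $F_*$ as $\vartheta\to0$. For fixed large $R$, the ranges $\vartheta<R\varepsilon^2$ and $\vartheta>1/R$ contribute $O(R\varepsilon^2)$ to~\eqref{rho2}. On the remaining range we use~\eqref{inner}. Letting $\varepsilon\to0$ and then $R\to\infty$, we see that the expectation in~\eqref{rho2} is asymptotic to
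\[
\frac{(M-1)F_*}{4y_0^2}\,\varepsilon^2\log\frac1{\varepsilon^2}. \qedhere
\]
\end{proof}

\begin{thebibliography}{HKKU20}

\bibitem[AW15]{AW}
M.~Aizenman and S.~Warzel, \emph{On the ubiquity of the Cauchy distribution in spectral problems}, Probab. Theory Related Fields \textbf{163} (2015), 61--87.

\bibitem[AFS25]{AFS}
G.~Akemann, Y.~V. Fyodorov, and D.~V. Savin, \emph{Spectral density and eigenvector nonorthogonality in complex symmetric random matrices}, arXiv:2511.21643.

\bibitem[BEYY16]{BEYY}
P.~Bourgade, L.~Erd\H{o}s, H.-T. Yau, and J.~Yin, \emph{Fixed energy universality for generalized Wigner matrices}, Comm. Pure Appl. Math. \textbf{69} (2016), 1815--1881.

\bibitem[BMP22]{BMP}
P.~Bourgade, K.~Mody, and M.~Pain, \emph{Optimal local law and central limit theorem for $\beta$-ensembles}, Comm. Math. Phys. \textbf{390} (2022), 1017--1079; arXiv:2103.06841.

\bibitem[BH01]{BH}
E.~Br\'ezin and S.~Hikami, \emph{Characteristic polynomials of real symmetric random matrices}, Comm. Math. Phys. \textbf{223} (2001), 363--382.

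\bibitem[EKS94]{EKS}
A.~Edelman, E.~Kostlan, and M.~Shub, \emph{How many eigenvalues of a random matrix are real?}, J. Amer. Math. Soc. \textbf{7} (1994), 247--267.

\bibitem[EYY12]{EYY}
L.~Erd\H{o}s, H.-T. Yau, and J.~Yin, \emph{Rigidity of eigenvalues of generalized Wigner matrices}, Adv. Math. \textbf{229} (2012), 1435--1515.

\bibitem[FK94]{FaK}
J.~Faraut and A.~Kor\'anyi, \emph{Analysis on symmetric cones}, Oxford University Press, 1994.

\bibitem[For10]{For}
P.~J. Forrester, \emph{Log-gases and random matrices}, Princeton University Press, 2010.

\bibitem[Fyo25]{F}
Y.~V. Fyodorov, \emph{Kac--Rice inspired approach to non-Hermitian random matrices}, arXiv:2506.21058.

\bibitem[FK99]{FK}
Y.~V. Fyodorov and B.~A. Khoruzhenko, \emph{Systematic analytical approach to correlation functions of resonances in quantum chaotic scattering}, Phys. Rev. Lett. \textbf{83} (1999), 65--68.

\bibitem[FM02]{FM}
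Y.~V. Fyodorov and B.~Mehlig, \emph{Statistics of resonances and nonorthogonal eigenfunctions in a model for single-channel chaotic scattering}, Phys. Rev. E \textbf{66} (2002), 045202.

\bibitem[FO22]{FO}
Y.~V. Fyodorov and M.~Osman, \emph{Eigenfunction non-orthogonality factors and the shape of CPA-like dips in a single-channel reflection from lossy chaotic cavities}, J. Phys. A \textbf{55} (2022), 224013.

\bibitem[FS26]{FSav}
Y.~V. Fyodorov and D.~V. Savin, \emph{Random matrix theory for chaotic wave scattering and transport}, arXiv:2606.10957.

\bibitem[FS96]{FS}
Y.~V. Fyodorov and H.-J. Sommers, \emph{Statistics of S-matrix poles in few-channel chaotic scattering: crossover from isolated to overlapping resonances}, JETP Letters \textbf{63} (1996), 1026--1030.

\bibitem[GNT15]{GNT}
F.~G\"otze, A.~Naumov, and A.~Tikhomirov, \emph{Local semicircle law under moment conditions. Part I: The Stieltjes transform}, arXiv:1510.07350.

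\bibitem[HKKU20]{HKKU}
R.~Hamazaki, K.~Kawabata, N.~Kura, and M.~Ueda, \emph{Universality classes of non-Hermitian random matrices}, Phys. Rev. Research \textbf{2} (2020), 023286.

\bibitem[Koz17]{K}
R.~Kozhan, \emph{Rank one non-Hermitian perturbations of Hermitian $\beta$-ensembles of random matrices}, J. Stat. Phys. \textbf{168} (2017), 92--108; arXiv:1510.04456.

\bibitem[KO25]{KO}
M.~S. Kurilov and P.~M. Ostrovsky, \emph{Density of scattering resonances in a disordered system}, arXiv:2512.18717.

\bibitem[LV23]{LV}
Y.~Li and B.~Valk\'o, \emph{Edge limits of truncated circular beta ensembles}, arXiv:2310.14995.

\bibitem[SFT99]{SFT}
H.-J. Sommers, Y.~V. Fyodorov, and M.~Titov, \emph{$S$-matrix poles for chaotic quantum systems as eigenvalues of complex symmetric random matrices: from isolated to overlapping resonances}, J. Phys. A \textbf{32} (1999), L77--L87.

\bibitem[VV09]{VV}
B.~Valk\'o and B.~Vir\'ag, \emph{Continuum limits of random matrices and the Brownian carousel}, Invent. Math. \textbf{177} (2009), 463--508.

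\bibitem[XCR26]{XCR}
Z.~Xiao, Z.~Chen, and S.~Ryu, \emph{Exact joint eigenvalue densities of non-Hermitian random matrices are Calogero scattering states}, arXiv:2609.00164.

\end{thebibliography}

\end{document}
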